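\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{theomain}{Theorem}
\renewcommand{\thetheomain}{\Alph{theomain}}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\esp}{\operatorname{\mathbb{E}}}
\newcommand{\wass}{\operatorname{W}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cs}{\mathcal{C}^s_1}

\title{Empirical measures of contracting Markov chains: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kloeckner bounded the expected distance, in duality with $\mathcal{C}^s$
observables, between the empirical measure of a Wasserstein-contracting Markov
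chain and its stationary measure. We give a short proof of this theorem whose
only tools are Taylor's formula, Fubini's theorem and the Cauchy--Schwarz
inequality. It covers every real $s>0$ and removes the logarithmic factors
whenever $s\neq d/2$. The key observation is that, on average over its position,
a bump function relaxes to its mean at a rate which does not depend on its width.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Empirical measures and regular observables}

Let $(X_k)_{k\ge0}$ be random points of a bounded Borel set $\Omega\subset\R^d$.
We ask how well $\hat\mu_n=\frac1n\sum_{k=1}^n\delta_{X_k}$ approximates a
probability measure $\mu$ when it is tested against all regular functions at
once. The error is thus
\[
\lVert\hat\mu_n-\mu\rVert_{\Cs}=\sup_{f\in\Cs}\lvert\hat\mu_n(f)-\mu(f)\rvert,
\]
where the class $\Cs$ is that of \cite[Section 3]{Kloeckner}. Writing
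$s=\ell+\gamma$ with $\ell\ge0$ an integer and $\gamma\in(0,1]$, it consists of
the $\ell$ times continuously differentiable $f:\R^d\to\R$ whose partial
derivatives of order $0,\dots,\ell-1$ are bounded by $1$, and whose partial
derivatives of order $\ell$ have $\gamma$-H\"older constant at most $1$. For
$s=1$ these are the $1$-Lipschitz functions, and the distance is the Wasserstein
metric $\wass_1$.

For independent samples, the expected error is at most of order $n^{-1/2}$,
$n^{-1/2}\log n$ or $n^{-s/d}$, according as $s$ is larger than, equal to or
smaller than $d/2$; see \cite[Section 1.4]{Kloeckner} and \cite{Schreuder}. For
$s=1$, such rates are also known for dependent samples under $\rho$-mixing or an
$L^2$ spectral gap \cite{FG}, and under strong mixing, by a short Fourier
argument of Bobkov and Ledoux \cite{BL}. These hypotheses exclude even the chain
that jumps from $x\in[0,1]$ to $x/2$ or $(x+1)/2$ with equal probabilities, since
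its past can be read from its present. This chain does satisfy the assumption
below.

\subsection{Markov chains}

From now on $(X_k)_{k\ge0}$ is a Markov chain on $\Omega$, and $m_x^t$ is the law
of its position $t$ steps after being at $x$ (so that $m_x^0=\delta_x$).

\begin{theomain}\label{theomain}
Suppose that for some $D\ge1$ and $\theta\in(0,1)$,
\begin{equation}\label{eq:contraction}
\wass_1(m_x^t,m_y^t)\le D\theta^t\lVert x-y\rVert
\qquad(x,y\in\Omega,\ t\ge0),
\end{equation}
and let $\mu$ be the stationary measure.\footnote{It exists and is unique when
$\Omega$ is closed, by the Banach fixed point theorem. Otherwise the kernel
extends by continuity to the closure of $\Omega$, with the same $D$ and
$\theta$, and one works there.}
For every $s>0$ there is a constant $C=C(\Omega,d,D,s)$ such that, whatever the
law of $X_0$, and as soon as $\bar n:=(1-\theta)n\ge2$,
\[
\esp\big[\lVert\hat\mu_n-\mu\rVert_{\Cs}\big]\le C
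\begin{dcases*}
\frac{1}{\sqrt{\bar n}} & when $s>d/2$,\\[2\jot]
\frac{\log\bar n}{\sqrt{\bar n}} & when $s=d/2$,\\[2\jot]
\frac{1}{\bar n^{s/d}} & when $s<d/2$.
\end{dcases*}
\]
\end{theomain}

This contains the main theorem of Kloeckner \cite[Theorem A]{Kloeckner}. The
hypotheses and the dependence of the constant are the same, but the result there
is stated for large $n$, with an extra factor $(\log\bar n)^{d/(2s+1)}$ in the
first case and $(\log\bar n)^{d-2s+s/d}$ in the third.

The only earlier proof I know of is the original one, which Riekert
\cite{Riekert} follows and extends to unbounded state spaces. It expands $f$ in
Fourier series, and relies on the multivariate Jackson theorem, the growth of the
Lebesgue constants, an embedding into a Sobolev space, and a transfer of
\eqref{eq:contraction} to H\"older metrics whose exponent is tuned to $n$. A
different truncation is then optimized in each regime. The present proof uses
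none of these ingredients, and a single truncation serves all three regimes.

We keep the general scheme of \cite{Kloeckner}, its ``decomposition method'':
write $f$ as a combination of fixed functions with controlled coefficients, and
estimate the error on these functions only. Ours are the translates of one bump
at dyadic scales $\varepsilon$. A bump of height $1$ and width $\varepsilon$ has
Lipschitz constant about $1/\varepsilon$, so applying \eqref{eq:contraction} to
it gives nothing until $\theta^t$ drops below $\varepsilon$. This delay would
cost a logarithm. At early times $t$, we instead dominate the bump by a wider
one, of width $\theta^{t/2}$. The price is the $\mu$-mass of the wider bump. This
mass may be large at some positions, but by Fubini's theorem its integral over
all positions is of order $\theta^{dt/2}$, however singular $\mu$ is.

Several ingredients are borrowed. Kernels that reproduce polynomials are
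classical. The decomposition of Section \ref{sec:dec} is a finite
Calder\'on-type reproducing formula (see \cite{Rychkov} for compactly supported
versions), and the telescoping identity behind it is the one used by Caravenna
and Zambotti \cite{CZ}. Bounding the variance of a kernel estimator through a
weight of which only the integral is controlled is in the spirit of Viennet
\cite{Viennet} and of Dedecker and Prieur \cite{DP}. The latter also compare
dependence coefficients by replacing indicators with Lipschitz functions.

\paragraph{Structure of the paper}
Section \ref{sec:dec} is deterministic and decomposes the observables. Section
\ref{sec:MC} estimates the error on bumps and deduces Theorem \ref{theomain}.

Throughout, $a\lesssim b$ means $a\le Cb$ with $C$ depending only on
$\diam\Omega$, $d$, $D$ and $s$, and never on $\theta$. We let $U$ be the bounded
set of points at distance at most $1$ from $\Omega$, and we denote the translates
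of a function $\psi$ by $\psi^z(x)=\psi(x-z)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decomposition of regular functions}\label{sec:dec}

Let $w(y)=(1-\lVert y\rVert)_+$. On the finite-dimensional space of polynomials
of degree at most $\ell$, with the scalar product $\int PQw$, the linear form
$P\mapsto P(0)$ is represented by some polynomial $Q$. The function $K=Qw$ is
Lipschitz and vanishes for $\lVert y\rVert\ge1$. Its dilates
$K_j(y)=2^{jd}K(2^jy)$ all have the same $L^1$ norm, and
\begin{equation}\label{eq:moments}
\int K_j(y)P(y)\dd y=P(0)\qquad\text{whenever }\deg P\le\ell.
\end{equation}

\begin{lemm}\label{lemm:dec}
Let $J\ge0$ be an integer. Every $f\in\Cs$ can be written
\[
f=c+\sum_{j=0}^J K_j*\alpha_j+g,
\]
where $c$ is a constant, the $\alpha_j$ are continuous functions with
$\lvert\alpha_j\rvert\lesssim2^{-js}$ on $U$, and
$\lVert g\rVert_\infty\lesssim2^{-Js}$.
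\end{lemm}

\begin{proof}
Up to subtracting a constant $c$, we may assume $\lvert f\rvert\lesssim1$ on
$U$: take $c=0$ if $s>1$, and any value of $f$ on $U$ if $s\le1$. Put
\[
f_{-1}=0,\qquad f_j=K_j*f\quad(0\le j\le J),\qquad f_{J+1}=f.
\]
For each $x$, Taylor's formula gives a polynomial $P_x$ of degree at most $\ell$
such that $P_x(0)=f(x)$ and
$\lvert f(x-y)-P_x(y)\rvert\lesssim\lVert y\rVert^s$. Since $K_j$ is supported in
the ball of radius $2^{-j}$, \eqref{eq:moments} yields
\[
\lvert f_j(x)-f(x)\rvert
=\Big\lvert\int K_j(y)\big(f(x-y)-P_x(y)\big)\dd y\Big\rvert
\lesssim2^{-js}\qquad(0\le j\le J).
\]
Hence $g:=f-f_J$ and $\alpha_j:=f_{j+1}-f_{j-1}$ satisfy the required bounds (for
$\alpha_0=f_1$, use $\lvert f\rvert\lesssim1$ on $U$). Convolutions commute, so
$K_j*f_{j-1}=K_{j-1}*f_j$ for $1\le j\le J$, and the sum telescopes:
\[
\sum_{j=0}^JK_j*\alpha_j
=\sum_{j=0}^JK_j*f_{j+1}-\sum_{j=1}^JK_{j-1}*f_j
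=K_J*f=f-g.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Markov chains}\label{sec:MC}

Stationarity gives $\mu=\int m_y^t\dd\mu(y)$. By \eqref{eq:contraction}, every
Lipschitz function $h$ therefore satisfies, for all $x\in\Omega$ and $t\ge0$,
\begin{equation}\label{eq:relax}
\lvert m_x^t(h)-\mu(h)\rvert
\le\int\lvert m_x^t(h)-m_y^t(h)\rvert\dd\mu(y)
\le A\theta^t\Lip(h),\qquad A:=D\diam\Omega.
\end{equation}
This is the only use we make of the contraction.

\subsection{Convergence for bumps}

Fix $\varepsilon\in(0,1]$ and an \emph{$\varepsilon$-bump} $\psi$, by which we
mean a $(1/\varepsilon)$-Lipschitz function $\R^d\to\R$ that vanishes for
$\lVert y\rVert\ge\varepsilon$. In particular $\lvert\psi\rvert\le1$ and
$\int\lvert\psi\rvert\lesssim\varepsilon^d$. Consider the continuous functions
\[
b_t(z)=\sup_{x\in\Omega}\lvert m_x^t(\psi^z)-\mu(\psi^z)\rvert.
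\]
The point of the next lemma is that its bound does not involve $\varepsilon$.

\begin{lemm}\label{lemm:key}
For all $t\ge0$ we have $\int_U b_t(z)\dd z\lesssim\theta^{t/2}$.
\end{lemm}

\begin{proof}
Let $r=\theta^{t/2}$. If $r\le\varepsilon$, then \eqref{eq:relax} gives
$b_t\le A\theta^t/\varepsilon\le Ar$, and we are done since $U$ is bounded.

If $r>\varepsilon$, then $\lvert\psi\rvert$ is dominated by the
$(1/r)$-Lipschitz function $h(y)=(2-\lVert y\rVert/r)_+$. Applying
\eqref{eq:relax} to $h^z$, we get
\[
b_t(z)\le\sup_{x\in\Omega}m_x^t(h^z)+\mu(h^z)\le Ar+2\mu(h^z).
\]
By Fubini's theorem, $\int_{\R^d}\mu(h^z)\dd z=\int_{\R^d}h\lesssim r^d\le r$,
and the claim follows.
\end{proof}

\begin{coro}\label{coro:bump}
For all $n\ge1$ we have
\[
\int_U\esp\big[\lvert\hat\mu_n(\psi^z)-\mu(\psi^z)\rvert\big]\dd z
\lesssim\frac{\varepsilon^{d/2}}{\sqrt{\bar n}}.
\]
\end{coro}

\begin{proof}
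Set
\[
\varphi_z=\psi^z-\mu(\psi^z),\qquad
a(z)=\frac1n\sum_{k=1}^n\esp\big[\lvert\varphi_z(X_k)\rvert\big],\qquad
b(z)=\sum_{t\ge0}b_t(z).
\]
Conditioning on $X_k$ gives, for all $t\ge0$,
\[
\esp\big[\varphi_z(X_k)\varphi_z(X_{k+t})\big]
=\esp\big[\varphi_z(X_k)\,m^t_{X_k}(\varphi_z)\big]
\le\esp\big[\lvert\varphi_z(X_k)\rvert\big]\,b_t(z).
\]
Expanding the square, we deduce
\begin{equation}\label{eq:var}
\esp\big[\hat\mu_n(\varphi_z)^2\big]
\le\frac{2}{n^2}\sum_{k=1}^n\sum_{t\ge0}
\esp\big[\lvert\varphi_z(X_k)\rvert\big]\,b_t(z)
=\frac2n\,a(z)\,b(z).
\end{equation}
For every $x$, Fubini's theorem gives
$\int\lvert\varphi_z(x)\rvert\dd z\le2\int\lvert\psi\rvert$, so that
$\int_Ua\lesssim\varepsilon^d$ whatever the laws of the $X_k$. Lemma
\ref{lemm:key} gives $\int_Ub\lesssim1/(1-\sqrt\theta)\le2/(1-\theta)$. By
\eqref{eq:var} and the Cauchy--Schwarz inequality, first for the expectation and
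then for the integral,
\[
\int_U\esp\big[\lvert\hat\mu_n(\varphi_z)\rvert\big]\dd z
\le\int_U\sqrt{\frac{2ab}{n}}
\le\Big(\frac2n\int_Ua\int_Ub\Big)^{1/2}
\lesssim\Big(\frac{\varepsilon^d}{(1-\theta)n}\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

Decompose $f\in\Cs$ by Lemma \ref{lemm:dec}. We have
$K_j*\alpha_j=\int\alpha_j(z)K_j^z\dd z$, and $K_j^z$ vanishes on $\Omega$ unless
$z\in U$. Therefore
\[
\lvert\hat\mu_n(f)-\mu(f)\rvert
\lesssim2^{-Js}+\sum_{j=0}^J2^{-js}
\int_U\lvert\hat\mu_n(K_j^z)-\mu(K_j^z)\rvert\dd z.
\]
This bound is the same for all $f$, so it also holds for
$\lVert\hat\mu_n-\mu\rVert_{\Cs}$. Since $K_j$ is $2^{jd}\Lip(K)$ times a
$2^{-j}$-bump, taking expectations and using Corollary \ref{coro:bump} gives
\[
\esp\big[\lVert\hat\mu_n-\mu\rVert_{\Cs}\big]
\lesssim2^{-Js}+\frac1{\sqrt{\bar n}}\sum_{j=0}^J2^{j(d/2-s)}.
\]
Choose $J$ such that $\bar n^{1/d}\le2^J<2\bar n^{1/d}$. The first term is at
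most $\bar n^{-s/d}$, hence at most $\bar n^{-1/2}$ when $s\ge d/2$. The sum over
$j$ is
\begin{itemize}
\item $\lesssim1$ when $s>d/2$,
\item equal to $J+1\lesssim\log\bar n$ when $s=d/2$,
\item $\lesssim2^{J(d/2-s)}\lesssim\bar n^{1/2-s/d}$ when $s<d/2$.
\end{itemize}
This proves Theorem \ref{theomain}.\qed

\begin{rema}
The proof also covers two ranges of parameters in which the Fourier argument, as
written in the arXiv version of \cite{Kloeckner}, falls short of the statement.
For $s>d/2$ it produces a factor $(\log\bar n)^{1/2}$, which exceeds
$(\log\bar n)^{d/(2s+1)}$ once $s>d-\frac12$. It also uses the embedding of
$\mathcal{C}^s$ into $H^s$, which fails when $s$ is not an integer, in particular
at the critical exponent $s=d/2$ in odd dimension.
\end{rema}

\end{document}
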